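\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}

\title{The Exact Size of the Zeno Set in Smooth Impact Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A trajectory of an impact system is Zeno if it has infinitely many impacts in finite time. Clark and Bloch deduced from an invariant volume and the boundary identity property that the Zeno set is null. For systems that are smooth up to the grazing set, we replace invariance by a necessary and sufficient condition and find the optimal conclusion. If the hybrid Jacobian is less than one at a grazing state where the flow presses against the wall, the Zeno set has interior. Otherwise it is null for every Hausdorff gauge $r^n|\log r|^A$, where $n$ is the dimension of the state space, and it is empty for analytic data. This covers elastic holonomic and nonholonomic systems. The bound cannot be improved: for every gauge that dominates all of these, there is a $C^\infty$ strictly convex planar billiard whose Zeno set has infinite measure. In particular, a Zeno set of volume zero can have full Hausdorff dimension.
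\end{abstract}

\maketitle

\section{Introduction}
An inelastic ball dropped on a table comes to rest in finite time, after infinitely many bounces. Such trajectories are called \emph{Zeno}. Clark and Bloch \cite[\S6]{CB} traced this behavior to the contraction of volume. Their main theorem states that a compact hybrid system has almost no Zeno trajectories if it preserves a smooth volume and its reset tends to the identity at the edge of the impact surface. They also observe that it is enough for the hybrid Jacobian to equal one at every impact. This work has three goals: (a) to find the exact condition under which the Zeno set is null, (b) to bound its size beyond measure zero, and (c) to show that the bound is optimal.

The theorem of \cite{CB} has since been applied to hybrid optimal control \cite{CO} and to transfer operators \cite{OS}. For ordinary billiards its conclusion is classical \cite[Ch.~6]{CFS}. Individual Zeno trajectories are also well studied. Halpern \cite{Ha} excluded them from convex tables with positive curvature and bounded third derivative. Melrose and Sj\"ostrand \cite{MS} excluded them at tangencies of finite order, and Ballard \cite{Ba} from analytic holonomic systems with elastic impacts. On the other hand, an example of Taylor \cite{Ta} shows that a $C^\infty$ wall can carry a Zeno trajectory; see also \cite[\S24.3]{Ho}. That example already contradicts the conjecture in \cite{CB} that $C^3$ walls carry none. We know of no earlier result that locates the size of the Zeno set between ``nonempty'' and ``null,'' even for smooth planar billiards.

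Goals (a) and (b) are met by a dichotomy, Theorem \ref{thm:main}. Only the values of the hybrid Jacobian at those grazing states where the flow presses against the wall matter. If one of these values is less than one, then an open set of trajectories is Zeno, by the familiar chattering mechanism \cite{LA,NP}. If not, then the set $\N_T$ of states that graze or become Zeno by time $T$ satisfies, locally,
\[
\operatorname{vol}\big(r\text{-neighborhood of }\N_T\big)\le C_A\,|\log r|^{-A}\qquad\text{for every }A>0 .
\]
No invariant volume is needed, and every non-grazing impact may be dissipative. For analytic systems the second alternative contains no Zeno trajectories at all (Theorem \ref{thm:analytic}).

Goal (c) is met by Theorem \ref{thm:sharp}. Given any function $\Theta(r)$ that outgrows all powers of $|\log r|$, we build a smooth strictly convex table whose Zeno set has infinite Hausdorff measure for the gauge $r^3\Theta(r)$. Its curvature vanishes at only one point, and by Halpern's theorem it must vanish somewhere. The two theorems together identify exactly the gauges for which Zeno is always negligible (Corollary \ref{cor:gauge}).

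We assume that the wall and the reset are smooth up to the grazing set. This holds for elastic mechanical impacts against a smooth wall, but it is not among the axioms of \cite{CB}. Some assumption of this kind is needed even for measure zero.

\begin{example}[An impact surface of infinite length]\label{ex:wild}
Let $X=\partial_x$ on the torus $\mathbb{R}^2/\mathbb{Z}^2$. For each $k\ge2$, place $2^k$ disjoint closed rectangles of width $4^{-k}/2$ and height $2^{-k}$ in $[2^{-k},2^{1-k})\times[2^{-k},2^{1-k}]$. Let the impact surface $S$ be the union of their open right sides, with midpoints removed. Let the reset $\Delta$ translate the $2^{k+1}$ half-sides of generation $k$ bijectively onto the open left sides of generation $k+1$. This is a smooth compact hybrid system in the sense of \cite{CB}. The closures of $S$ and $\Delta(S)$ meet only at the origin, where $\Delta$ tends to the identity. The area form has divergence zero and hybrid Jacobian one. Yet almost every point of every rectangle is Zeno.
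\end{example}

Section \ref{sec:prelim} fixes the class of systems and describes the motion near grazing. Section \ref{sec:estimates} estimates the volume and the sensitivity of nearly grazing trajectories. Section \ref{sec:zeno} proves the dichotomy, and Section \ref{sec:billiard} constructs the extremal billiards. Open questions are collected in Section \ref{sec:future}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Regular impact systems}
Smooth means $C^\infty$. Let $M$ be a connected Riemannian $n$-manifold with volume $\mu$, let $X$ be a smooth vector field, and let $h$ be a smooth function. Put $u=Xh$ and
\[
M_+=\{h\ge0\},\quad \Sigma=\{h=0\},\quad S=\{h=0,\ u<0\},\quad \Z=\{h=u=0\}.
\]
A trajectory in $M_+$ follows $X$, is reset by a map $\Delta$ when it reaches $S$, and is stopped if it reaches the \emph{grazing set} $\Z$. We write $\varphi_t$ for the resulting hybrid flow. The motion between two consecutive impacts is a \emph{flight}.

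\begin{definition}
The system is a \emph{regular impact system} if
\begin{enumerate}
\item[(R.1)] $dh\wedge du\ne0$ along $\Z$;
\item[(R.2)] $\Delta$ extends to a smooth map $S\cup\Z\to\Sigma$ with everywhere invertible differential, and $u\circ\Delta>0$ on $S$;
\item[(R.3)] $\Delta$ is the identity on $\Z$;
\item[(R.4)] trajectories starting in a compact set stay in a compact set on bounded time intervals.
\end{enumerate}
\end{definition}

Here (R.3) is the boundary identity property of \cite{CB}. Condition (R.4) holds if $M_+$ is compact or if there is a proper conserved energy.

The \emph{Zeno set} consists of the states whose trajectory has infinitely many impacts in finite time. Let $\N_T$ be the set of states whose trajectory meets $\Z$, or has infinitely many impacts, during $[0,T]$. Put $\N=\bigcup_T\N_T$. However one chooses to continue trajectories past grazing, all Zeno trajectories start in $\N$.

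For a function $g>0$, the Hausdorff measure of a set $Y$ is
\[
\mathsf H^g(Y)=\lim_{\epsilon\to0}\ \inf\Big\{\sum g(r_i): Y\subset\bigcup B(x_i,r_i),\ 0<r_i\le\epsilon\Big\}.
\]

\subsection{The hybrid Jacobian at grazing}
The derivative of $\varphi_t$ is obtained by following the linearized flow between impacts and applying, at each impact, the augmented differential \cite[\S4]{CB}
\begin{equation}\label{eq:aug}
\xi=\xi_S+\lambda X\ \longmapsto\ \Delta_*\xi_S+\lambda X,\qquad \xi_S\in TS,\quad \lambda=dh(\xi)/u .
\end{equation}
The \emph{hybrid Jacobian} $\J$ is the absolute value of the determinant of this map with respect to $\mu$.

By (R.1)--(R.3), the ratio $-(u\circ\Delta)/u$ extends to a smooth positive function on $S\cup\Z$. Denote its restriction to $\Z$ by $\rho$. At a point of $\Z$, the map $\Delta_*$ fixes $T\Z$ and has the remaining eigenvalue $-\rho$. The restriction of $i_X\mu$ to $\Sigma$ is $u$ times a smooth volume. Hence $\J$ extends to a smooth positive function on $S\cup\Z$, and
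\[
\J=\rho^2\quad\text{on }\Z .
\]
These boundary values do not depend on the choice of smooth volume.

Let $a=-X^2h|_\Z$, which is positive where the flow presses against the wall. Along $\Z$ the field $X$ is tangent to $\Sigma$. Its projection to $T\Z$ along the $(-\rho)$-eigenline of $\Delta_*$ is the \emph{gliding field} $F$. Our criterion is
\begin{equation}\label{eq:J}
\J\ge1\quad\text{on }\{z\in\Z:a(z)>0\}.\tag{J}
\end{equation}
It holds whenever some smooth volume is hybrid-invariant.

\begin{remark}\label{rmk:mech}
Consider a natural mechanical system with constraint distribution $\mathcal D\subset TQ$, possibly $\mathcal D=TQ$. Let the wall be $\{h(q)=0\}$, with $dh|_{\mathcal D}\ne0$ along it. Take $M=\mathcal D$, so that $u=dh(\dot q)$. The elastic impact law of \cite[\S3]{CB} is the orthogonal reflection of $\mathcal D_q$ in $\mathcal D_q\cap\ker dh$. Thus (R.1)--(R.3) hold and $\rho=1$, and (R.4) holds if the table $\{h(q)\ge0\}$ is compact. Condition \eqref{eq:J} is unaffected by smooth forces, and by a speed-dependent coefficient of restitution that equals one at zero normal speed.
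\end{remark}

\subsection{Motion near the grazing set}
Through Section \ref{sec:zeno} we fix a compact set $K\subset M_+$ and a time $T>0$, and consider trajectories starting in $K$ during $[0,T]$. Constants $c,C>0$ may depend on the system, $K$ and $T$. The impact times are $t_k$, and $u_k^\pm$ are the values of $u$ just after and before them. Suprema over a time interval include both one-sided values at each of its impacts. Put $D=h+|u|$.

\begin{lemma}\label{lem:basic}
If an interval $I$ contains at least two impacts, then
\begin{equation}\label{eq:sum}
\sum_{t_k\in I}\big(|u_k^-|+u_k^+\big)\le C\int_I|\dot u|\,dt\le C|I| .
\end{equation}
Consequently $\sum_k|u_k^\pm|\le C$, every Zeno trajectory converges to a point of $\Z$, and at any two times $s,t$,
\begin{equation}\label{eq:D}
D(s)\le C\big(D(t)+|t-s|\big).
\end{equation}
\end{lemma}
\begin{proof}
On a flight, $u_k^++|u_{k+1}^-|=-\int\dot u$. Since $u_k^+\asymp|u_k^-|$, this gives \eqref{eq:sum}. By (R.3), the $k$th reset moves the state by $O(|u_k^-|)$. So a Zeno trajectory has finite variation, and its limit has $h=u=0$. For \eqref{eq:D}, the first impact met in going from $t$ to $s$ has $|u^\pm|\le C(D(t)+|t-s|)$, and the others are controlled by \eqref{eq:sum}.
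\end{proof}

\begin{lemma}\label{lem:normal}
Near any point of $\Z$ there are coordinates $(y,u,z)$, with $y=h$, in which
\begin{equation}\label{eq:normal}
\begin{gathered}
\dot y=u,\qquad \dot u=-a(z)+b(z)u+O(y+u^2),\qquad \dot z=F(z)+O(y+u^2),\\
\Delta(0,u,z)=\big(0,\,-\rho(z)u+O(u^2),\,z+O(u^2)\big).
\end{gathered}
\end{equation}
The function $b$ is smooth, and each remainder has the form $yf_1+u^2f_2$ with $f_1,f_2$ smooth.
\end{lemma}
\begin{proof}
Complete $(y,u)$ to a chart. Then $z\circ\Delta=z+\beta(z)u+O(u^2)$ for some $\beta$. Replacing $z$ by $z+\beta u/(1+\rho)$ removes the linear term and makes $Xz=F$ on $\Z$. Next replace $z$ by $z-y\,\partial_u(Xz)(0,0,z)$. This changes nothing on $\Sigma$ and removes the term of $\dot z$ that is linear in $u$.
\end{proof}

A \emph{run} is a time interval of length at most $\ell_0$ that contains at least two impacts, where $\ell_0$ is a small constant. By Lemma \ref{lem:basic}, during a run the trajectory stays within $C\ell_0$ of a point of $\Z$. It therefore lies well inside one of finitely many fixed charts \eqref{eq:normal}. For a run $I$ we write
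\[
L=|I|,\qquad \alpha=\sup_I|a(z(t))|,\qquad \sigma=\sup_I\,(y+|u|).
\]

\begin{lemma}\label{lem:run}
If $\ell_0$ is small enough, the following hold on every run $I$.
\begin{enumerate}
\item $\sigma\le CL\alpha$ and $y\le CL^2\alpha$.
\item If an integral curve $\bar z$ of $F$ agrees with $z$ at some time in $\overline I$, then $|z-\bar z|\le CL\sigma$.
\item $a(z(t))>0$ for some $t\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:sum}, $|u|\le C\int_I|\dot u|\le CL(\alpha+\sigma)$. Also $y\le L\sup|u|$. This gives (1). Between impacts $\dot z=F(z)+O(\sigma)$, and the jumps of $z$ add up to $O(\sum|u_k^-|^2)=O(L\sigma)$. Gr\"onwall's inequality gives (2).

Suppose that $a\le0$ throughout a flight in $I$, and let $U$ be the maximum of $|u|$ on that flight. Then $\dot u\ge-CU$ there. Since $u$ starts positive and ends negative, it drops by at least $U$ on some subinterval. Thus $U\le CLU$, which is false for small $\ell_0$. This proves (3).
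\end{proof}

\section{Nearly grazing trajectories}\label{sec:estimates}
Throughout this section we assume \eqref{eq:J}. Let $\underline D(x)$ be the infimum of $D$ along the trajectory of $x$ during $[0,T]$. It vanishes exactly on $\N_T$.

\subsection{Volume}
\begin{proposition}\label{prop:volume}
For $0<\eta<1$, we have $\mu\{x\in K:\underline D(x)<\eta\}\le C\eta$.
\end{proposition}
\begin{proof}
Suppose that the $k$th impact is followed by a flight of duration $\tau_k\le\ell_0$. By Lemma \ref{lem:run}(3), it lies within $C\tau_k$ of a point of $\Z$ where $a>0$. Condition \eqref{eq:J} then gives $\J\ge e^{-C\tau_k}$ at this impact. There are at most $C$ other impacts, and $\operatorname{div}X$ is bounded. Hence the Jacobian of $\varphi_t$ is at least $c$.

Next, $\varphi_t$ is at most $C$-to-one on $K$. Indeed, a trajectory followed backward can branch only at a reset, and $\Delta$ is at most $C$-to-one on the compact set in question. There is no branching when $u^+$ is less than a small constant, because all preimages then lie in a small ball, on which $\Delta$ is injective. By Lemma \ref{lem:basic}, each trajectory has at most $C$ other impacts. The area formula and (R.1) now give, for every $C'$,
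\[
\int_0^T\mu\{x\in K: D(\varphi_t x)\le C'\eta\}\,dt\le C(C'\eta)^2 .
\]
If $\underline D(x)<\eta$, then by \eqref{eq:D} either $D(x)\le C'\eta$, or the trajectory spends time at least $\eta$ in $\{D\le C'\eta\}$. The first case has volume $O(\eta^2)$ and the second has volume $O(\eta)$.
\end{proof}

\subsection{Sensitivity to initial conditions}
A trajectory with $\underline D\ge\eta$ can have about $1/\eta$ impacts, and the norm of \eqref{eq:aug} can be as large as $1/\eta$ at each. The next result shows that almost all of this expansion cancels.

\begin{proposition}\label{prop:lip}
Let $\delta>0$, and let $\eta$ be small enough in terms of $\delta$. If $x\in K\setminus\Sigma$ has $\underline D(x)\ge\eta$, and $t\le T$ is not an impact time, then
\[
\|(\varphi_t)_*(x)\|\le\exp(\eta^{-\delta}).
\]
\end{proposition}
\begin{proof}
Constants may now depend on $\delta$. Put $\ell=\eta^{\delta/2}$ and fix an integer $m$ with $\ell^{m-2}\le\eta$. We will cut $[0,t]$ into at most $C\ell^{-1}|\log\eta|^C$ intervals, across each of which tangent vectors grow by a factor of at most $C\eta^{-3}$. This proves the proposition. An interval with at most one impact has this property by \eqref{eq:aug}. So, after cutting into pieces of length at most $\ell$, we only need to treat runs with $L\le\ell$.

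\emph{Step 1: polynomial approximation.} Let $f$ be $a$ or $\rho-1$. On a run, let $P$ be the Taylor polynomial of degree $m$ of $f(\bar z(t))$, with $\bar z$ as in Lemma \ref{lem:run}(2). For $i\le2$, the Taylor error in the $i$th derivative is $O(L^{m+1-i})=O(L\eta)$. Since $\eta\le\sigma$,
\begin{equation}\label{eq:poly}
\big|(F^if)(z(t))-P^{(i)}(t)\big|\le CL\sigma,\qquad i=0,1,2 .
\end{equation}
For $f=a$ the right side is at most $CL^2\alpha$, so $|P|\le2\alpha$. Markov's inequality for polynomials then shows that, on every run,
\begin{equation}\label{eq:markov}
|Fa|\le C\alpha/L,\qquad |F^2a|\le C\alpha/L^2 .
\end{equation}

\emph{Step 2: making $a$ nearly constant.} Call a run \emph{uniform} if $a\ge\alpha/3$ on it. Given a run, take $P$ for $f=a$, and cut at the solutions of $|P|=2^{-i}\alpha$ for $0\le i\le\log_2(1/\ell)$. No cut is made if $P$ is constant. This produces $O(|\log\eta|)$ pieces. By \eqref{eq:poly}, on each piece either $a$ has constant sign and varies by a factor of at most $3$, or $|a|\le3\ell\alpha$. By Lemma \ref{lem:run}(3), a piece of the first kind is a uniform run or has at most one impact. Repeat the procedure on those pieces of the second kind that are runs. Every run has $\alpha\ge c\eta$ by Lemma \ref{lem:run}(1), so the recursion has bounded depth. We obtain at most $|\log\eta|^C$ pieces, each of which is a uniform run or has at most one impact.

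\emph{Step 3: making the bounces nearly equal.} On a uniform run define
\[
w=(u^2+2a(z)y)^{1/2}.
\]
Lemma \ref{lem:run}(1) gives
\begin{equation}\label{eq:w}
|u|\le w\le CL\alpha,\qquad y\le Cw^2/\alpha\le CLw .
\end{equation}
Between impacts, $\dot a=Fa+O(y+u^2)=O(\alpha/L)$, and so
\begin{equation}\label{eq:wdot}
\tfrac{d}{dt}w^2=2u\big(bu+O(y+u^2)\big)+2y\dot a=O(w^2/L).
\end{equation}
At the $k$th impact, $w$ is multiplied by $\rho_k+O(|u_k^-|)$, where $\rho_k=\rho(z(t_k^-))\ge1$ by \eqref{eq:J}. Thus the negative variation of $\log w$ is bounded. Since $c\eta\le w\le C$, its total variation is $O(|\log\eta|)$. Cut the run into $O(|\log\eta|)$ pieces on which this variation is bounded.

It remains to treat one such piece that is a run. It is again uniform, and from now on $L,\alpha,\sigma$ refer to it. On it, $w\asymp w_0$ for some number $w_0$. We claim that
\begin{equation}\label{eq:summable}
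\sum_k\Big(w_0+(\rho_k-1)+L\,|F\rho(z(t_k^-))|\Big)\le C ,
\end{equation}
where the sum is over the impacts of the run. The first two terms are controlled by Lemma \ref{lem:basic} and by the variation of $\log w$.

For the third, let $j$ be the number of impacts. We may assume $j\ge4(m+1)$, since otherwise the bound is trivial. As $-\dot u\asymp\alpha$, the gaps between impacts are all comparable to $w_0/\alpha$, and hence to $L/j$. Also $j\sigma\le Cjw_0\le C$. Take $P$ for $f=\rho-1$. By \eqref{eq:poly}, $\sum|P(t_k)|\le C$, so at least half of the $t_k$ have $|P(t_k)|\le C/j$. Among them choose $m+1$ at mutual distances at least $cL$. Lagrange interpolation gives $|P'|\le C/(jL)$ on the run. Then \eqref{eq:poly} with $i=1$ proves \eqref{eq:summable}.

\emph{Step 4: an adapted norm.} For a tangent vector $\xi=(\xi_y,\xi_u,\zeta)$ carried along the run, set
\[
E=u\xi_u+a\xi_y,\qquad \psi=2y\xi_u-u\xi_y,\qquad N=|E|+|\psi|/L+w_0|\zeta| .
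\]
Then $\xi_y=(2yE-u\psi)/w^2$ and $\xi_u=(uE+a\psi)/w^2$. By \eqref{eq:w},
\[
|\xi_y|\le CLN/w,\qquad |\xi_u|\le C\alpha LN/w^2,\qquad (y+u^2)|\xi_u|\le CN .
\]
Linearizing \eqref{eq:normal} therefore gives
\[
\dot\xi_y=\xi_u,\qquad \dot\xi_u=b\xi_u+O(N/w),\qquad \dot\zeta=O(N/w).
\]
It follows that
\begin{align*}
\dot\psi&=E-(\dot u+a)\xi_y+2y\dot\xi_u=O(N),\\
\dot E&=2bu\xi_u+(Fa)\xi_y+O(N)=\gamma\,\frac{u\psi}{w^2}+O(N/L),
\end{align*}
where $\gamma=2ab-Fa$.

The large term in $\dot E$ oscillates, and we remove it by subtracting $q=\gamma y\psi/w^2$. By \eqref{eq:markov}, $\gamma=O(\alpha/L)$ and $\dot\gamma=O(\alpha/L^2)$. Together with $y/w^2\le C/\alpha$ and \eqref{eq:wdot}, this yields
\[
|q|\le C|\psi|/L,\qquad \dot q=\gamma\,\frac{u\psi}{w^2}+O(N/L).
\]
So $\tilde N=|E-q|+|\psi|/L+w_0|\zeta|$ is comparable to $N$ and equals $N$ at impacts. Between impacts it satisfies $\frac{d}{dt}\tilde N\le C\tilde N/L$ almost everywhere.

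\emph{Step 5: crossing an impact.} Here $y=0$ and $|u|=w$. Write $\xi=\xi_S+\lambda X$ as in \eqref{eq:aug}. On either side of the impact, with the same $\lambda$,
\begin{equation}\label{eq:section}
\psi=-\lambda u^2,\qquad u\,du(\xi_S)=E+(b+O(w))\psi .
\end{equation}
Also $u^2dz(\xi_S)=u^2\zeta+\psi\,(F+O(w^2))$. In particular, $u\,du(\xi_S)$ and $u^2dz(\xi_S)$ are $O(N)$.

Now differentiate the identities $(u^+)^2=\rho^2u^2+O(u^3)$ and $z^+=z+O(u^2)$ along $\xi_S$. Using \eqref{eq:section} and $\dot z^+-\dot z^-=O(w^2)$, we obtain
\[
\psi^+=(\rho^2+O(w))\psi,\qquad E^+=\rho^2E+\rho\,(F\rho)\,\psi+O(wN),\qquad \zeta^+=\zeta+O(N).
\]
Hence
\[
N^+\le\big(1+C(w_0+\rho-1+L|F\rho|)\big)N .
\]
By \eqref{eq:summable} and Step 4, $N$ grows by a bounded factor across the whole run. Finally, $N\le C|\xi|/L$ and $|\xi|\le CN/w^2$, while $L\ge c\eta$ and $w\ge c\eta$. So $|\xi|$ grows by a factor of at most $C\eta^{-3}$, as required.
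\end{proof}

\section{The Zeno dichotomy}\label{sec:zeno}
\subsection{Smooth systems}
The two propositions combine to give the main theorem.

\begin{theorem}\label{thm:main}
Consider a regular impact system of dimension $n$.
\begin{enumerate}
\item If \eqref{eq:J} fails, then the Zeno set has nonempty interior.
\item If \eqref{eq:J} holds, then for every compact $K\subset M_+$ and all $T,A>0$ there is a constant $C$ such that
\begin{equation}\label{eq:main}
\mu\{x\in M_+:\operatorname{dist}(x,\N_T\cap K)<r\}\le C\,|\log r|^{-A}
\end{equation}
for all small $r$. Moreover, $\mathsf H^g(\N)=0$ for $g(r)=r^n|\log r|^A$.
\end{enumerate}
In particular, the Zeno set has volume zero if and only if \eqref{eq:J} holds.
\end{theorem}
\begin{proof}
(1) Suppose that $a>0$ and $\rho<1$ at $z_*\in\Z$. Near $z_*$ we have $-\dot u\asymp1$, and $w=(u^2+2ay)^{1/2}$ satisfies $\dot w=O(w)$. So the next impact occurs within time $Cw$, and from one impact to the next $w$ is multiplied by a positive factor bounded by a constant less than one. The flight times and the displacements are dominated by a geometric series with sum $O(w(0))$. Thus every trajectory starting close enough to $z_*$, and off $\Z$, stays near $z_*$ and is Zeno.

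(2) Apply Section \ref{sec:estimates} to a compact neighborhood $K_1$ of $K$ in $M_+$. The set $M_+\setminus\N_T$ is relatively open. For $x$ in it, the height $y(t,x)=h(\varphi_tx)$ is jointly continuous, because resets preserve $h$. For small $\eta$ define the continuous function
\[
\Psi(x)=\min_{I}\ \max_{t\in I}\ y(t,x),
\]
where $I$ ranges over the closed subintervals of $[0,T]$ of length $\eta^2$. On $K_1\setminus\N_T$ we claim that
\begin{equation}\label{eq:Psi}
\underline D\ge\eta\ \Longrightarrow\ \Psi\ge\eta^3/4,\qquad\qquad \Psi\ge\eta^3/8\ \Longrightarrow\ \underline D\ge\eta^4 .
\end{equation}
For the first implication, we may suppose $y\le\eta/2$ on $I$. Then $|u|\ge\eta/2$ on $I$, so $I$ contains at most one impact. Hence $y$ is monotone on half of $I$, with slope at least $\eta/2$ in absolute value. For the second, suppose $D(t_0)<\eta^4$ and take $I\ni t_0$. By \eqref{eq:D}, $|u|\le C\eta^2$ on $I$, and so $y\le C\eta^4$ there.

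Let $\mathcal U=\{x\in K_1\setminus\N_T:\Psi(x)>\eta^3/8\}$. Its closure misses $\N_T$. Indeed, the trajectory of a point of $\N_T$ enters $\{D<\eta^4\}$ after finitely many transverse impacts, and so do all nearby trajectories. For fixed $t$, the function $y(t,\cdot)$ is continuous and piecewise smooth. By \eqref{eq:Psi} and Proposition \ref{prop:lip}, $\Psi$ is therefore Lipschitz along paths in $\mathcal U$, with constant $C\exp(\eta^{-4\delta})$.

Suppose $x$ is close to $\N_T\cap K$ and $\underline D(x)\ge\eta$. Join $x$ to a nearest point of $\N_T\cap K$ by a path in $K_1$ whose length is comparable to their distance. Along this path $\Psi$ must fall from at least $\eta^3/4$ to $\eta^3/8$. Hence
\[
\operatorname{dist}(x,\N_T\cap K)\ge c\eta^3\exp(-\eta^{-4\delta})\ge\exp(-\eta^{-5\delta}).
\]
Take $\delta=1/(5A)$ and $\eta=|\log r|^{-A}$. The set in \eqref{eq:main} is then contained in $\{\underline D<\eta\}$, and Proposition \ref{prop:volume} gives \eqref{eq:main}.

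By \eqref{eq:main} with exponent $A+1$, a maximal $r$-separated subset of $\N_T\cap K$ has at most $Cr^{-n}|\log r|^{-A-1}$ points. Thus $\mathsf H^g(\N_T\cap K)=0$, and $\N$ is a countable union of such sets.
\end{proof}

By Remark \ref{rmk:mech}, the second alternative holds for every elastic holonomic or nonholonomic system on a smooth compact table, whether or not it has an invariant volume.

\begin{remark}\label{rmk:noBIP}
Measure zero does not require the boundary identity property. Weaken (R.3) to $\Delta(\Z)\subset\Z$, and assume instead of \eqref{eq:J} that $\Delta$ is injective with $\J\ge1$ on $S$. Then \eqref{eq:sum} and \eqref{eq:D} still hold. So does Proposition \ref{prop:volume}, since the bounds on the Jacobian and multiplicity of $\varphi_t$ are now immediate. Proposition \ref{prop:lip} holds with $\delta=2$, because there are at most $C/\eta$ impacts and each contributes a factor of at most $C/\eta$. The proof above then gives \eqref{eq:main} with $A=1/10$.
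\end{remark}

\subsection{Analytic systems}
The next result extends the finite-order theorem of \cite{MS} to all regular systems satisfying \eqref{eq:J}, including nonholonomic ones. The proof adapts the energy argument used in the Hamiltonian case, cf.\ \cite[\S24.3]{Ho}.

\begin{theorem}\label{thm:analytic}
Assume \eqref{eq:J}. Let a Zeno trajectory converge to $z_*\in\Z$, and let $\bar z$ be the integral curve of $F$ with $\bar z(0)=z_*$. Then $a\circ\bar z$ vanishes to infinite order at $0$, but not identically near $0$. In particular, if $M,X,h,\Delta$ are real-analytic, the Zeno set is empty.
\end{theorem}
\begin{proof}
Shift time so that the impacts accumulate at $0$, and apply Lemma \ref{lem:run} to the run $[t,0)$. Parts (1) and (2) give, for small $|t|$,
\[
\sigma\le C|t|\sup_{[t,0]}|a\circ\bar z|,\qquad |z-\bar z|\le C|t|\sigma .
\]
As $\sigma>0$, the function $a\circ\bar z$ does not vanish identically near $0$.

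Suppose it has finite order $p\ge0$. Then $\sigma=O(|t|^{p+1})$ and $y=O(|t|^{p+2})$. Along the trajectory,
\[
a=a_0|t|^p(1+O(|t|)),\qquad \dot a=-\big(p/|t|+O(1)\big)a ,
\]
where $a_0>0$ by Lemma \ref{lem:run}(3). Thus $w^2=u^2+2ay$ is positive and $O(|t|^{2p+2})$, and $y\le w^2/(2a)\le Cw$.

The first equality in \eqref{eq:wdot} now gives $\frac{d}{dt}\log(w^2/|t|^p)\ge-C$ between impacts. At the $k$th impact, $\log w$ drops by at most $C|u_k^-|$, because $\rho\ge1$ there. These drops are summable. So $w^2\ge c|t|^p$, which contradicts $w^2=O(|t|^{2p+2})$.

For analytic data, $a$ and $F$ are analytic, and hence so is $a\circ\bar z$.
\end{proof}

\section{Convex billiards with a large Zeno set}\label{sec:billiard}
The unit-speed billiard in a smooth bounded planar domain is a regular impact system of dimension $3$ that preserves the Liouville volume.

\begin{theorem}\label{thm:sharp}
Let $\Theta:(0,1)\to(0,\infty)$ satisfy $\Theta(r)/|\log r|^A\to\infty$ as $r\to0$, for every $A$. There is a $C^\infty$ strictly convex planar table, with curvature vanishing at exactly one point, whose Zeno set has infinite $\mathsf H^g$-measure for $g(r)=r^3\Theta(r)$.
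\end{theorem}

The choice $\Theta(r)=\exp\sqrt{|\log r|}$ gives a Zeno set of Hausdorff dimension $3$.

The wall consists of circular arcs separated by small ripples. A ripple followed by a long arc acts on nearly grazing trajectories like a standard map with a large parameter. Many weak ripples stretch the beam exponentially, at the cost of a fixed fraction of it. One strong ripple then steers a fixed fraction of the beam onto a flatter arc. We follow the beam using nearly horizontal curves, a standard method for such maps, cf.\ \cite{Bl}. A related Cantor construction gives full dimension for escaping orbits in Fermi acceleration \cite{DS}.

\subsection{A single block}
Describe a convex curve by its radius of curvature $R$ as a function of the tangent angle $\vartheta$. Suppose a chord leaves $\vartheta_0$ at angle $\beta_0$ to the tangent and arrives at $\vartheta_1$ at angle $\beta_1$. Then
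\begin{equation}\label{eq:billiard}
\vartheta_1=\vartheta_0+\beta_0+\beta_1,\qquad \int_{-\beta_0}^{\beta_1}R(\vartheta_0+\beta_0+s)\sin s\,ds=0 .
\end{equation}
The second equation says that the chord has direction $\vartheta_0+\beta_0$.

Fix a smooth nondecreasing $\chi$ that equals $0$ for $x\le2$ and $1$ for $x\ge3$, and put
\[
f(x)=\tfrac{\pi}{2}\big(\chi(x)-\chi(x-1)\big)\cos2\pi x .
\]
Then $f$ is supported in $[2,4]$ and $\sum_{i\in\mathbb Z}f(x+i)=\frac\pi2\cos2\pi x$. A \emph{block} is an arc on which, in the rescaled angle $x=(\vartheta-\vartheta_{\mathrm{start}})/\omega\in[0,L]$,
\[
R=R_{\mathrm{start}}\big(1+\varepsilon f(x)+\kappa\chi(x)\big).
\]
Here $L\ge10$. The block is circular outside $[2,4]$, and on a circle the impacts form an arithmetic progression in $x$. Write this progression as $(\phi+i)/v$ before the ripple and as $(\tilde\phi+i)/\tilde v$ after it, where $i\in\mathbb Z$ and $\phi\in[0,1]$.

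\begin{lemma}\label{lem:kick}
There are absolute constants $C$ and $\varepsilon_0>0$, where $\varepsilon_0$ may be taken arbitrarily small, with the following property. If $0<\varepsilon,\omega\le\varepsilon_0$ and $0\le\kappa\le\varepsilon^2$, then for $\phi\in[0,1]$ and $|v-1|\le\varepsilon_0$,
\[
\tilde v=v+\varepsilon\,k(\phi,v),\qquad \|\tilde\phi\|_{C^2}+\|k\|_{C^2}\le C,\qquad \|k(\cdot,v)-\sin2\pi(\cdot)\|_{C^2}\le\tfrac1{200}.
\]
\end{lemma}
\begin{proof}
With $b=\beta/\omega$, equation \eqref{eq:billiard} becomes
\[
x_1=x_0+b_0+b_1,\qquad \int_{-b_0}^{b_1}(1+\varepsilon f+\kappa\chi)(x_0+b_0+s)\,\frac{\sin\omega s}{\omega}\,ds=0 .
\]
This is smooth in all parameters, including at $\omega=0$, and $b_1=b_0$ when $\varepsilon=\kappa=0$. Start from $x_0=\phi/v$ and $b_0=1/(2v)$, and apply the implicit function theorem six times. We reach $x_6>4$, and we set $\tilde v=1/(2b_6)$ and $\tilde\phi=\tilde vx_6-6$. These are smooth in $(\phi,v,\varepsilon,\kappa,\omega)$ near $[0,1]\times\{(1,0,0,0)\}$, and $\tilde v=v$ when $\varepsilon=\kappa=0$.

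At $(v,\varepsilon,\kappa,\omega)=(1,0,0,0)$, one step gives
\[
\partial_\varepsilon(b_1-b_0)=-2\int_{-1/2}^{1/2}f(x_0+\tfrac12+s)\,s\,ds .
\]
Summing over the six steps,
\[
\partial_\varepsilon b_6=-\pi\int_{-1/2}^{1/2}\cos\big(2\pi(\phi+\tfrac12+s)\big)\,s\,ds=-\tfrac12\sin2\pi\phi .
\]
So $\partial_\varepsilon\tilde v=\sin2\pi\phi$ there. Write $\tilde v=v+\varepsilon k_1+\kappa k_2$ with $k_1,k_2$ smooth. Then $k=k_1+(\kappa/\varepsilon)k_2$ differs from $\sin2\pi\phi$ by $O(\varepsilon_0)$ in the $C^2$ norm in $\phi$.
\end{proof}

If the next block has scale $\omega'$, the trajectory enters it with coordinates
\begin{equation}\label{eq:next}
\phi'=\tilde\phi-L\tilde v\pmod1,\qquad v'=\tilde v\,\omega'/\omega .
\end{equation}

\subsection{The table}
Fix a small $\varepsilon_0$ and put $B=e^{50}$. For $k\ge0$, let $n_k$ be the least integer with $n_k\ge k+1$ such that
\begin{equation}\label{eq:nk}
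\Theta(r)\ge(2B)^k\qquad\text{for all }r\le e^{-n_k}.
\end{equation}
The hypothesis on $\Theta$ gives $n_k\le C_A+k+(2B)^{k/A}$ for every $A$. Hence $\log n_k=o(k)$. With $N_*$ large in terms of $\varepsilon_0$, set
\[
N_k=\Big\lceil N_*\sup_{j\ge0}\,n_j\,e^{-\varepsilon_0^2|j-k|}\Big\rceil,\qquad R_k=(1+\varepsilon_0^2)^k,\qquad \omega_k=N_k^{-8}/R_k .
\]
Then $N_k\ge N_*n_k$ and $\log N_k=o(k)$. The ratios $N_{k+1}/N_k$ and $\omega_{k+1}/\omega_k$ are $1+O(\varepsilon_0^2)$.

\emph{Stage} $k$ consists of $N_k+1$ consecutive blocks, all with $R_{\mathrm{start}}=R_k$, $\omega=\omega_k$ and $L=N_k^5$. The first $N_k$ are \emph{weak}, with $(\varepsilon,\kappa)=(N_k^{-2},0)$. The last is \emph{strong}, with $(\varepsilon,\kappa)=(\varepsilon_0,\varepsilon_0^2)$. Place the stages one after another, starting at $\vartheta=0$. They join smoothly. Stage $k$ has length and turning angle $O(N_k^{-2})$. So the whole arc has finite length and ends at some angle $\vartheta_*<1$.

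On stage $k$, the $p$th derivative of the curvature $1/R$ with respect to arclength is $O_p(R_k^{-1}N_k^{8p})$. This tends to zero, since $\log N_k=o(k)$. Extend $R$ evenly about $\vartheta_*$. The curvature is then a smooth function of arclength that vanishes only at $\vartheta_*$.

Finally, extend $R$ smoothly and positively to the rest of the circle so that $\int Re^{i\vartheta}d\vartheta=0$. This is possible because the remaining arc is longer than $\pi$, so that adding nonnegative bumps to $R$ on it can change the integral by any complex number. We obtain a closed, smooth, strictly convex curve. Any trajectory that passes through all the blocks in order is Zeno.

\subsection{The surviving trajectories}
A \emph{standard curve} for stage $k$ is the graph $v=\gamma(\phi)$, $\phi\in[0,1]$, of a function with $|\gamma-1|\le\varepsilon_0/2$ and $|\gamma'|,|\gamma''|\le N_k^{-3}$.

\begin{lemma}\label{lem:branches}
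Let a standard curve enter a block of stage $k$, and put $N=N_k$. There are finitely many closed intervals in $[0,1]$, with disjoint interiors, with the following properties. The part of the curve above each interval is sent by \eqref{eq:next} onto a graph $\hat\gamma$ over $[0,1]$ with $|\hat\gamma'|,|\hat\gamma''|\le(2N)^{-3}$. The induced map $\Phi:\phi\mapsto\phi'$ satisfies $|\Phi'|\ge N^2/2$ and $|\Phi''|\le|\Phi'|^2$. Moreover:
\begin{enumerate}
\item for a weak block, the intervals have total length at least $1-5/N$, and $|\hat\gamma-1|\le\sup|\gamma-1|+2N^{-2}$;
\item for a strong block, they have total length at least $1/30$, and $|\hat\gamma-1|\le\varepsilon_0/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G(\phi)$ and $p(\phi)$ be the values of $\tilde v$ and $\tilde\phi$ along the curve, and let $\Phi=p-LG$. Since $\varepsilon\ge N^{-2}$, Lemma \ref{lem:kick} gives $\|p\|_{C^2}\le C$ and
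\[
\|G-\gamma(0)-\varepsilon\sin2\pi\phi\|_{C^2}\le\varepsilon/100 .
\]

For a weak block, keep the set where $|G'|\ge\varepsilon/N$. Its complement lies in the two intervals where $|\cos2\pi\phi|\le1/10$, and $|G''|\ge\varepsilon$ on these. So the kept set consists of at most three intervals, of total length at least $1-4/N$.

For a strong block, keep the interval
\[
\{\phi\in[\tfrac14,\tfrac34]:|\gamma(0)-1+\varepsilon_0\sin2\pi\phi|\le\varepsilon_0/8\}.
\]
Its length is at least $1/(8\pi)$. On it $|\sin2\pi\phi|\le5/8$, so $|G'|\ge\varepsilon_0$. Also
\[
|v'-1|\le\varepsilon_0/8+\varepsilon_0/100+O(\varepsilon_0^2)\le\varepsilon_0/4 .
\]

In both cases, on the kept set,
\[
|\Phi'|\ge\frac{L\varepsilon}{2N}\ge\frac{N^2}{2},\qquad \frac{|\Phi''|}{|\Phi'|^2}\le\frac{CN^2}{L\varepsilon}\le\frac CN\le1 .
\]
Take all subintervals that $\Phi$ maps onto an interval $[i,i+1]$ with $i\in\mathbb Z$. This discards at most six end pieces, each of length at most $2/N^2$. Since $G=(p-\Phi)/L$, on such a subinterval
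\[
\hat\gamma(\phi')=\frac{\omega'}{\omega L}\Big(p\big(\Phi^{-1}(\phi'+i)\big)-\phi'-i\Big).
\]
The first two derivatives of this function are $O(1/L)=O(N^{-5})$. Finally, in a weak block $\omega'=\omega$ and $|\tilde v-v|\le2\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Fix $v$ with $|v-1|\le\varepsilon_0/4$ and start stage $0$ with the curve $\gamma\equiv v$. The weak blocks of stage $k$ change $|\gamma-1|$ by at most $2/N_k\le\varepsilon_0/4$, and the strong block restores the bound $\varepsilon_0/4$. So Lemma \ref{lem:branches} can be applied indefinitely. Pulling its intervals back to the initial curve gives nested families of closed intervals, which we call cylinders. Their intersection $Y_v\subset[0,1]$ consists of Zeno initial data.

The bounds $|\Phi'|\ge e$ and $|\Phi''|\le|\Phi'|^2$ imply that, on a cylinder, the derivative of the composed map varies by a factor of at most $\exp(\sum_{i\ge0}e^{-i})\le e^2$. Thus a weak block retains at least the fraction $1-37/N_k$ of each cylinder, and a strong block at least $e^{-2}/30$. The product of these fractions over one stage is at least $1/B$.

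Define a probability measure $\nu_v$ on $Y_v$ by dividing the mass of each cylinder among its children in proportion to their lengths. Every cylinder $I$ at the end of stage $k$ then satisfies
\[
\nu_v(I)\le B^{k+1}|I|,\qquad |I|\le e^{-N_k}.
\]
Let $I'$ be any interval of small length $r$, and let $k$ be least such that $e^{-N_k}\le r$. The cylinders at the end of stage $k$ that meet $I'$ have total length at most $3r$. Since $r<e^{-N_{k-1}}$, condition \eqref{eq:nk} gives $\Theta(r)\ge(2B)^{k-1}$. Therefore
\begin{equation}\label{eq:frostman}
\nu_v(I')\le3B^{k+1}r\le6B^2\,2^{-k}\,r\Theta(r)=o\big(r\Theta(r)\big)\qquad(r\to0),
\end{equation}
uniformly in $v$.

Let $t$ be the time elapsed since the impact at $x=\phi/v$, restricted to a short interval inside the first flight. Then $(\phi,v,t)$ are smooth coordinates on a compact box in the state space. Cover the Zeno set by balls of radii $r_i\le\epsilon$. In these coordinates, the $i$th ball meets the box inside a cube of side $Cr_i$. For each $(v,t)$, the cubes lying over $(v,t)$ cover $Y_v$. By \eqref{eq:frostman}, the sum of $r_i\Theta(r_i)$ over these cubes is at least some $C_\epsilon$, where $C_\epsilon\to\infty$ as $\epsilon\to0$. Integrating over $(v,t)$ gives $\sum r_i^3\Theta(r_i)\ge cC_\epsilon$.
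\end{proof}

\begin{corollary}\label{cor:gauge}
Let $n\ge3$ and $g(r)=r^n\Theta(r)$ with $\Theta>0$. The Zeno set is $\mathsf H^g$-null for every $n$-dimensional regular impact system satisfying \eqref{eq:J} if and only if
\[
\liminf_{r\to0}\frac{\Theta(r)}{|\log r|^A}<\infty\qquad\text{for some }A .
\]
The same holds if only compact volume-preserving systems are considered.
\end{corollary}
\begin{proof}
If the condition holds, use the covers from the proof of Theorem \ref{thm:main} along a sequence of radii that realizes the lower limit. If it fails, take the product of the billiard of Theorem \ref{thm:sharp} with an $(n-3)$-torus carrying no dynamics. In the last step of that proof, integrate over the torus as well.
\end{proof}

\section{Conclusion and future work}\label{sec:future}
For regular impact systems, the Zeno set is null exactly when the hybrid Jacobian is at least one at the grazing states where the flow presses against the wall. In that case it is smaller than a set of positive volume by every power of a logarithm (Theorem \ref{thm:main}), and in general by no more (Theorem \ref{thm:sharp}). For analytic data it is empty (Theorem \ref{thm:analytic}).

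Three questions are left open. The first is the optimal exponent $A$ for walls of class $C^k$. The second is the optimal exponent without the boundary identity property, where Remark \ref{rmk:noBIP} gives only a crude value. The third is the size of the Zeno set for walls with corners, which are not regular in the sense used here.

\end{document}
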